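\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Sch}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the retract theorem\\ for nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
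\maketitle

\begin{abstract}
\footnote{keywords: nilpotent Lie group, co-adjoint orbit, Vergne
polarisation, Fourier inversion, retract -- 2020 Mathematics Subject
Classification: 22E27, 22E30, 43A30}
Let $G=\exp\g$ be a simply connected nilpotent Lie group, possibly depending
on a parameter. The retract theorem of Lin, Ludwig and Molitor-Braun realises
suitably supported smooth fields of operator kernels over an invariant
sub-manifold of $\g^*$ as Fourier transforms of Schwartz functions. We prove it
by showing that on any layer of co-adjoint orbits, away from the boundary, the
kernel map is the restriction of an automorphism of a Euclidean Schwartz space.
This automorphism is a product of one-variable Fourier transforms, triangular
substitutions and phase factors. The retract is its inverse, applied to an
extension of the given field.
\end{abstract}

\section{Introduction}

Kirillov's theory \cite{Kir} attaches an irreducible unitary representation
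$\pi_l$ of a simply connected nilpotent Lie group $G=\exp\g$ to each
$l\in\g^*$. If $f$ is a Schwartz function on $G$, then $\pi_l(f)$ has a Schwartz
kernel. Howe \cite{Ho} proved that, for fixed $l$, every Schwartz kernel arises
in this way. Families of kernels over the generic orbits were treated by Ludwig
and Zahir \cite{LZ} and by Ludwig, Molitor-Braun and Scuto \cite{LMS}. The
retract theorem of Lin, Ludwig and Molitor-Braun \cite{LLM} allows families over
an invariant sub-manifold $M$ of $\g^*$ which need not meet the generic orbits.
They apply it to invariant prime ideals of $L^1(G)$.

The proof in \cite{LLM}, the only one known to us, is an induction on the
dimension of the orbits. At each stage the parameter manifold and $M$ are
reduced, a new variable group is built over a larger parameter space, and a
retract is transported back from that group. In this paper we keep the group and
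its parameters fixed and invert the kernel formula directly.

The idea is that, in suitable coordinates, the kernel of $\pi_l(f)$ is
\[
\int f\Big(g\prod_{j}\exp(t_jV_j)\Big)\,e^{-\ii\sum_j\lambda_jt_j}\,dt ,
\]
where \emph{the vector $V_j$ depends only on the frequencies $\lambda_i$ with
$i>j$}. If we integrate from the last variable to the first, then $V_j$ is
already known when its turn comes. So each integration is an ordinary Fourier
transform and can be inverted. The formula for each step makes sense for all
$\lambda$, whether or not $\lambda$ comes from the layer under consideration.
The manifold $M$ therefore enters only once, when a compactly supported function
is extended from a sub-manifold. Neither Howe's theorem nor the inversion formula
on $G$ is used. For the lexicographic order of the layers we also obtain more
than \cite{LLM}: the support may be any compact part of the top layer of $M$,
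and the retract vanishes on all lower layers, inside $M$ or not.

Several ingredients are borrowed. The recursion for the indices is that of
\cite{LZ}, and the facts in Lemma~\ref{lem:LZ} are known \cite{LZ,LMS}; we
include their proof. That conjugation by $\exp(tX)$ produces the frequency dual
to $Y$, when $\langle l,[X,Y]\rangle\neq0$, is the classical Heisenberg
computation behind \cite{Kir,Ho,LLM}. A cut-off is also used in \cite{LLM} to
continue one step of the recursion beyond a layer, there in order to define the
next variable group.

Section~\ref{sec:not} fixes the notation, Section~\ref{sec:thm} states the
theorem, and Section~\ref{sec:proof} proves it for the lexicographic order.
Section~\ref{sec:dim} adds a short algebraic argument, which is needed only if
the layers are also compared by the dimension of their orbits
(see Remark~\ref{rem:order}).

\section{Notations and generalities}\label{sec:not}

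\subsection{Variable Lie algebras and groups}

Let $\B$ be a smooth manifold and $\g$ a real vector space with basis
$Z_1,\dots,Z_n$. Put $\g_j=\spn\{Z_j,\dots,Z_n\}$, $\g_{n+1}=0$, and
$l_j=\langle l,Z_j\rangle$ for $l\in\g^*$. We are given Lie brackets
$[\cdot,\cdot]_\beta$ on $\g$, smooth in $\beta\in\B$, with
$[\g,\g_j]_\beta\subset\g_{j+1}$ for all $j$. The corresponding simply connected
groups, identified with $\g$ by the exponential map, form a \emph{smooth
variable nilpotent Lie group}. We write $G$ for each of them and usually drop
$\beta$. We put $g\cdot l=\Ad^*_\beta(g)l$ and
$g\cdot(\beta,l)=(\beta,g\cdot l)$. Sub-manifolds are embedded, and products
$\prod$ are taken in increasing order of the index.

A map $\R^k\to\R^k$ is \emph{triangular} if its $i$-th component is $t_i$ plus a
polynomial in $t_1,\dots,t_{i-1}$. Such maps form a group, and the coefficients
of the inverse are polynomials in those of the map. Since $\g_i/\g_{i+1}$ is
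central in $\g/\g_{i+1}$, the translations of $G$ are triangular, and so is
\begin{equation}\label{eq:tri}
\R^n\to G,\qquad t\mapsto\exp(t_1U_1)\cdots\exp(t_nU_n)
\qquad(U_i\in Z_i+\g_{i+1}),
\end{equation}
\emph{even if the factors are permuted}. Its coefficients are polynomials in the
$U_i$ and the structure constants.

Every subalgebra $\mathfrak q$ has an \emph{echelon basis}, that is, a basis
$(U_i)_{i\in L}$ with $U_i\in Z_i+\g_{i+1}$. The image of $dt$ under
$t\mapsto\prod_{i\in L}\exp(t_iU_i)$ is a Haar measure on $Q=\exp\mathfrak q$.
It is independent of the echelon basis and compatible with conjugation, and we
always use it. By \eqref{eq:tri}, the elements $\prod_{i\notin L}\exp(x_iZ_i)$
form a cross-section of $G/Q$.

\subsection{Representations and kernel functions}

For $(\beta,l)\in\B\times\g^*$ let $B(U,V)=\langle l,[U,V]\rangle$, and let
$\g(l)$ be the radical of $B$. The Vergne polarisation
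\[
\p=\sum_{j=1}^n\{U\in\g_j;\ B(U,\g_j)=0\}
\]
is a subalgebra and a maximal isotropic subspace for $B$. Put $P=\exp\p$,
$\p_j=\p\cap\g_j$, $P_j=\exp\p_j$, $\chi_l(p)=e^{-\ii\langle l,\log p\rangle}$
and $\pi_{(\beta,l)}=\operatorname{ind}_P^G\chi_l$. For a Schwartz function $f$,
the operator $\pi_{(\beta,l)}(f)$ has the kernel
\[
F_f(l,x,y)=\int_Pf(xpy^{-1})\chi_l(p)\,dp .
\]
We refer to \cite{CG} for these facts. The polarisation at $g\cdot l$ is
$\Ad(g)\p$, so $F=F_f$ satisfies, for $p,q\in P$ and $g\in G$,
\begin{equation}\label{eq:cov}
F(l,xp,yq)=\overline{\chi_l(p)}\chi_l(q)F(l,x,y),\qquad
F(g\cdot l,x,y)=F(l,xg,yg).
\end{equation}

\subsection{Ludwig--Zahir indices}

Fix $(\beta,l)$ and start from $\h_0=\g$, $Z_i^0=Z_i$. Suppose that $\h_{a-1}$
has the echelon basis $Z_i^{a-1}$, $i\notin\{k_1,\dots,k_{a-1}\}$, and is not
isotropic. Let $j_a$ be the largest $j$ with $B(\h_{a-1},Z_j^{a-1})\ne0$, and
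$k_a$ the largest $k$ with $B(Z_k^{a-1},Z_{j_a}^{a-1})\neq0$. Put
\begin{equation}\label{eq:rec}
\begin{gathered}
X_a=Z_{k_a}^{a-1},\qquad Y_a=Z_{j_a}^{a-1},\qquad c_a=B(X_a,Y_a),\\
Z_i^a=Z_i^{a-1}-c_a^{-1}B(Z_i^{a-1},Y_a)X_a\quad(i<k_a),\qquad
Z_i^a=Z_i^{a-1}\quad(i>k_a).
\end{gathered}
\end{equation}
The $Z_i^a$ form an echelon basis of $\h_a=\{U\in\h_{a-1};\ B(U,Y_a)=0\}$. We
stop when $\h_r$ is isotropic. The \emph{index} of $(\beta,l)$ is
$I(\beta,l)=((j_1,k_1),\dots,(j_r,k_r))$, and its length is $2r$. We write
$i\in I$ if $i$ is an entry of $I$, and we put $j_{r+1}=0$,
$K=\{k_1,\dots,k_r\}$, $H_a=\exp\h_a$ and $W_i=Z_i^r$ for $i\notin K$.

\begin{lemma}\label{lem:LZ}
\begin{enumerate}
\item[(i)] We have $k_a<j_a$ and $j_1>\dots>j_r$, and $\h_a$ is an ideal of
$\h_{a-1}=\R X_a\oplus\h_a$. The index is constant on co-adjoint orbits.
\item[(ii)] The $W_i$ form an echelon basis of $\p$, with
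$W_i-Z_i\in\spn\{Z_k;\ k\in K\}$ and $W_{j_a}=Y_a$.
\item[(iii)] If $0\le a\le r$ and $i>j_{a+1}$, then $\p_i=\h_a\cap\g_i$, and
$H_a$ normalises $\p_i$ and fixes $l|_{\p_i}$.
\item[(iv)] The entries of $I(\beta,l)$ are the $i$ with
$Z_i\notin\g(l)+\g_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the choice of $j_a$,
\begin{equation}\label{eq:orth}
B(\h_{a-1},\h_{a-1}\cap\g_{j_a+1})=0\qquad(1\le a\le r+1).
\end{equation}
Hence $k_a<j_a$, and $j_{a+1}<j_a$ because $B(\h_a,Y_a)=0$. In particular the
$2r$ entries are distinct. If $\h_{a-1}$ is a subalgebra, then
$[\h_{a-1},Y_a]\subset\h_{a-1}\cap\g_{j_a+1}$, so \eqref{eq:orth} and the Jacobi
identity give $[\h_{a-1},\h_{a-1}]\subset\h_a$. The data $j_a,k_a,\h_a$ depend
only on $B$ and on the flag $(\g_j)$, which $\Ad(G)$ preserves. This proves (i).

Let $U\in\g_j\cap\h_{a-1}$ with $B(U,\g_j)=0$. Then $B(U,Y_a)=0$: for $j\le j_a$
because $Y_a\in\g_j$, and for $j>j_a$ by \eqref{eq:orth}. So $\p\subset\h_r$,
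and equality holds since $\h_r$ is isotropic. Step $a$ only adds multiples of
$X_a$ to vectors with label $i<k_a<j_a$. Together with \eqref{eq:orth}, this
gives (ii) and (iii).

There are $\dim\g/\g(l)=2r$ numbers $i$ as in (iv). For any other $i$ there is
$U\in\g(l)\cap(Z_i+\g_{i+1})$. Then $U\in\p$, so $i\notin K$; and $i=j_a$ would
give $B(X_a,U)=c_a\ne0$ by \eqref{eq:orth}.
\end{proof}

The points of index $I$ form the \emph{layer} $(\B\times\g^*)_I$, and we write
$M_I=M\cap(\B\times\g^*)_I$. We order the indices lexicographically: $J<I$ if,
at the first place where they differ, $J$ has the lexicographically smaller pair
or has already ended.

\subsection{Co-adjoint orbits}\label{sec:orb}

By (iv) and the standard parametrisation of unipotent orbits
\cite[Section 3.1]{CG}, the map $l\mapsto(l_i)_{i\in I}$ is a diffeomorphism
from each orbit of index $I$ onto $\R^{2r}$. So the orbit meets the Pukanszky
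section
\[
\s_I=\{l\in\g^*;\ l_i=0\text{ for }i\in I\}
\]
exactly once, and transversally. We call $(\beta,l)$ \emph{normalised} if
$l\in\s_{I(\beta,l)}$.

Let $M$ be an invariant sub-manifold of $\B\times\g^*$ lying in the layer of
$I$. By transversality, $N=M\cap(\B\times\s_I)$ is a sub-manifold, and the
action $G\times N\to M$ is a surjective submersion, hence open. Therefore, if
$C\subset M$ is compact, $(G\cdot C)\cap N$ lies in a compact subset $N_0$ of
$N$.

\subsection{Schwartz functions}

Fix $m\geq0$. The space $\Sch(\R^m,\B,\R^k)$ consists of the smooth functions
$f(\alpha,\beta,x)$ all of whose derivatives decrease rapidly in $(\alpha,x)$,
locally uniformly in $\beta$. It carries the corresponding semi-norms. We write
$\Sch$ for $\Sch(\R^m,\B,\R^n)=\Sch(\R^m,\B,G)$. The variable $\alpha$ is never
acted upon, and we omit it.

A smooth map on $\B\times\R^k$ is \emph{tempered} if all its derivatives grow at
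most polynomially, locally uniformly in $\beta$. The following operations are
topological automorphisms of $\Sch$: the Fourier transform in one coordinate of
$\R^n$; multiplication by $e^{\ii\phi}$ with $\phi$ real and tempered; and
substitution of a $\beta$-dependent diffeomorphism of $\R^n$ which is tempered
together with its inverse.

\subsection{Adapted kernel functions}

At a point $\nu=(\beta,l)$ put $\gamma_\nu(w)=\prod_a\exp(w_aX_a)$ for
$w\in\R^r$. By \eqref{eq:tri} this is a cross-section of $G/P$, and by
\eqref{eq:rec} it varies smoothly on any sub-manifold contained in a layer.

\begin{definition}
Let $M$ be an invariant sub-manifold with $M_I$ open in $M$, let
$N=M_I\cap(\B\times\s_I)$, and let $C$ be relatively compact in $M_I$. The space
$\D_M^C$ of \emph{adapted kernel functions} consists of the functions $F$ on
$\R^m\times M\times G\times G$ which satisfy \eqref{eq:cov}, vanish over
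$M\setminus G\cdot C$, and for which
\[
(\nu,w,w')\mapsto F(\nu,\gamma_\nu(w),\gamma_\nu(w'))
\]
belongs to $\Sch(\R^m,N,\R^{2r})$. Its topology is induced from the latter space.
\end{definition}

This is the space of \cite[Section 2.7]{LLM}, written in the Malcev basis
$X_1,\dots,X_r$ relative to $\p$; it does not depend on the smooth choice of such
a basis.\footnote{The Pukanszky section is defined as above in
\cite[Section 2.4]{LLM}. In the formula for $\s_I$ in Section 2.5 there,
``$j\in I$'' should read ``$j\notin I$''.}

\section{The retract theorem}\label{sec:thm}

\begin{theorem}[Retract theorem]\label{thm:main}
Let $G$ be a smooth variable nilpotent Lie group over $\B$, and let $M$ be an
invariant sub-manifold of $\B\times\g^*$ with $M_I\ne\emptyset$. Assume that
every index $J$ occurring in $M$ satisfies $J\le I$ or $|J|<|I|$. Then $M_I$ is
open in $M$, and there are a nonempty open set $\M$ with compact closure in $M_I$
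and a continuous linear map
\[
\D_M^{\M}\to\Sch(\R^m,\B,G),\qquad F\mapsto f,
\]
such that $\pi_{(\beta,l)}(f(\alpha,\beta,\cdot))$ has the kernel
$F(\alpha,(\beta,l),\cdot,\cdot)$ for all $\alpha\in\R^m$ and $(\beta,l)\in M$.

If $J\le I$ for every $J$ occurring in $M$, then $\M$ may be any open set with
compact closure in $M_I$.
\end{theorem}

\begin{remark}\label{rem:order}
This contains \cite[Theorem 3.1]{LLM}, whose hypothesis is
$M\subset(\B\times\g^*)_{\le I}$. The order there is called lexicographic and is
used as such: the inclusion $\mathfrak n^1_\beta\subset\ker l$ in
\cite[Section 4.1]{LLM} says that no first pair exceeds $(j_1,k_1)$. Its
definition, however, also has a clause comparing lengths. Our hypothesis covers
the statement with or without that clause. When $\B$ is a point we obtain
\cite[Theorem 3.2]{LLM}, and when $M$ is one orbit we obtain Howe's theorem.
\end{remark}

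We deduce Theorem~\ref{thm:main} from a statement about a single layer.

\begin{theorem}\label{thm:layer}
Let $M$ be an invariant sub-manifold of $\B\times\g^*$ lying in the layer of $I$,
and let $C\subset M$ be compact. There is a continuous linear map
$R:\D_M^C\to\Sch$ such that $f=RF$ satisfies $F_f=F$ over $M$, and $F_f=0$ at
every point of $\B\times\g^*$ of index $<I$.
\end{theorem}

\section{Proof of the retract theorem}\label{sec:proof}

\subsection{A triangular Fourier transform}

Let $L\subset\{1,\dots,n\}$. For $0\le j\le n$ put $L_j=\{i\in L;\ i>j\}$, and
for $\lambda\in\R^L$ put $\lambda_{>j}=(\lambda_i)_{i\in L_j}$. Suppose that for
each $j\in L$ we are given a tempered map
\begin{equation}\label{eq:V}
V_j:\B\times\R^L\to Z_j+\g_{j+1}\quad
\text{which depends only on }(\beta,\lambda_{>j}).
\end{equation}
Let
\[
s_j(x)=\prod_{i\notin L_j}\exp(x_iZ_i),\qquad
q_j(t)=\prod_{i\in L_j}\exp(t_iV_i).
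\]
We regard $(x,\lambda_{>j})$ as a point of $\R^n$. Call $(\beta,\lambda_{>j})$
\emph{good} if the $V_i$, $i\in L_j$, span a subalgebra and the linear form
$V_i\mapsto\lambda_i$ vanishes on its brackets.

\begin{lemma}\label{lem:FT}
There are topological automorphisms $f\mapsto f_j$ of $\Sch$, $0\le j\le n$, with
the following properties.
\begin{enumerate}
\item[(a)] If $(\beta,\lambda_{>j})$ is good, then
$\displaystyle f_j(x,\lambda_{>j})=\int
f\big(s_j(x)q_j(t)\big)e^{-\ii\lambda_{>j}\cdot t}\,dt$.
\item[(b)] If $f_0$ vanishes identically for some fixed value of
$(\beta,\lambda_{>j})$, then so does $f_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f_n=f\circ s_n$, and $f_{j-1}=f_j$ if $j\notin L$. For $j\in L$ and $t\in\R$
write
\[
s_{j-1}(x)\exp(tV_j)=s_j(x')\,q_j(\tau).
\]
Both $s_{j-1}(x)\exp(tV_j)q_j(\tau')$ and $s_j(x')q_j(\tau)$ are coordinate
systems of the form \eqref{eq:tri}, so the transition between them is triangular.
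Setting $\tau'=0$, we see that $(x,t)\mapsto x'$ is triangular, with $t$ in the
$j$-th place. By \eqref{eq:V}, this map, its inverse and $\tau$ are tempered and
involve $\lambda$ only through $\lambda_{>j}$. Define
\begin{equation}\label{eq:step}
f_{j-1}(x,\lambda_j,\lambda_{>j})=\int_\R
f_j(x',\lambda_{>j})\,e^{\ii\lambda_{>j}\cdot\tau}\,e^{-\ii\lambda_jt}\,dt .
\end{equation}
This is a substitution, followed by a phase factor and by the Fourier transform
in $t$. So it is an automorphism of $\Sch$ in which $(\beta,\lambda_{>j})$ is
only a parameter. The same is true of all the steps from $f_j$ to $f_0$, which
gives (b).

We prove (a) by descending induction. Let $j\in L$ and let
$(\beta,\lambda_{>j-1})$ be good. Intersecting the subalgebra with $\g_{j+1}$
shows that $(\beta,\lambda_{>j})$ is good too. Thus the $q_j(t')$ form a group
with Haar measure $dt'$ and character $e^{-\ii\lambda_{>j}\cdot t'}$. Translating
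by $q_j(\tau)$ in (a), we get
\[
f_j(x',\lambda_{>j})\,e^{\ii\lambda_{>j}\cdot\tau}
=\int f\big(s_{j-1}(x)\exp(tV_j)q_j(t')\big)e^{-\ii\lambda_{>j}\cdot t'}\,dt'.
\]
Inserting this into \eqref{eq:step} gives (a) for $j-1$.
\end{proof}

\subsection{The vectors $V_j$}\label{sec:V}

Fix an index $I=((j_1,k_1),\dots,(j_r,k_r))$ and $\eps>0$. Let $L$ be the
complement of $K=\{k_1,\dots,k_r\}$. Choose a real $\eta\in C^\infty(\R)$ with
$\eta(c)=1/c$ for $|c|\geq\eps$. At an \emph{arbitrary} point $(\beta,l)$, run
the recursion \eqref{eq:rec} with the pairs of $I$, and with $\eta(c_a)$ in place
of $c_a^{-1}$. This gives tempered maps $\tilde X_a,\tilde c_a,\tilde W_i$ on
$\B\times\g^*$. Step $a$ evaluates $l$ only on $\g_{j_a+1}$, these spaces
increase with $a$, and step $a$ changes only vectors with label $i<j_a$. Hence
\begin{equation}\label{eq:dep}
\tilde X_a,\ \tilde c_a\text{ depend only on }(\beta,l|_{\g_{j_a+1}}),\qquad
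\tilde W_i\text{ depends only on }(\beta,l|_{\g_{i+1}}).
\end{equation}
For $\lambda\in\R^L$ let $\sigma(\lambda)\in\s_I$ have the coordinates
$\lambda_i$, $i\notin I$. Evaluate the above maps at $(\beta,\sigma(\lambda))$
and put
\[
y_j=\prod_{a:\,j_a>j}\exp\big(-\lambda_{j_a}\eta(\tilde c_a)\tilde X_a\big),
\qquad V_j=\Ad(y_j)\tilde W_j .
\]
By \eqref{eq:dep}, these $V_j$ satisfy \eqref{eq:V}. From now on $f_j$ denotes
the corresponding transform from Lemma~\ref{lem:FT}.

Let $(\beta,l)$ have index $\le I$. Its \emph{depth} is the largest $a\le r$ such
that $I(\beta,l)$ begins with the first $a$ pairs of $I$ and
$|c_1|,\dots,|c_a|\geq\eps$. The first $a$ steps of the two recursions then agree
at $(\beta,l)$. If $a=r$, the index is $I$. If $a<r$, the next pair of
$I(\beta,l)$ is absent, smaller than $(j_{a+1},k_{a+1})$, or equal to it. In the
first two cases $\tilde c_{a+1}=0$, and in the third
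$\tilde c_{a+1}=c_{a+1}$. So
\begin{equation}\label{eq:small}
|\tilde c_{a+1}(\beta,l)|<\eps\quad\text{if the depth $a$ is less than $r$.}
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $(\beta,l)$ be normalised, of index $\le I$ and of depth $a$, and put
$j=j_{a+1}$. Let $\lambda\in\R^L$ satisfy $\lambda_i=l_i$ for all $i>j$ with
$i\notin I$. Then $\sigma(\lambda)=l$ on $\g_{j+1}$, and
\begin{equation}\label{eq:kernel}
f_j(x,\lambda_{>j})=\int_{P_{j+1}}f\big(s_j(x)\,ypy^{-1}\big)\chi_l(p)\,dp,
\qquad y=\prod_{b\le a}\exp(-\lambda_{j_b}X_b/c_b).
\end{equation}
Here $P_{j+1}$, $X_b$ and $c_b$ are those of $(\beta,l)$.
\end{lemma}

\begin{proof}
In both $I$ and $I(\beta,l)$, all entries greater than $j$ belong to the first
$a$ pairs. So $\sigma(\lambda)=l$ on $\g_{j+1}$. By \eqref{eq:dep} we have
$\tilde X_b=X_b$ and $\tilde c_b=c_b$ for $b\le a$, so that $y=y_j$. Likewise
$\tilde W_i=Z_i^a=W_i$ for $i\in L_j$, and these vectors form a basis of
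$\p_{j+1}$. We claim that
\begin{equation}\label{eq:claim}
\Ad(y^{-1})V_i\in\p_i\quad\text{and}\quad
\langle l,\Ad(y^{-1})V_i\rangle=\lambda_i\qquad(i\in L_j).
\end{equation}
Granting this, the $V_i$ form an echelon basis of $\Ad(y)\p_{j+1}$, on which
$V_i\mapsto\lambda_i$ is the form $y\cdot l$. Thus $(\beta,\lambda_{>j})$ is
good, and Lemma~\ref{lem:FT}(a) is \eqref{eq:kernel}.

To prove the claim, let $b\le a$ be the number of pairs with first entry
$\geq i$. Then $y\in y_{i-1}H_b$, so by Lemma~\ref{lem:LZ}(iii) we may replace
$y$ by $y_{i-1}$ in \eqref{eq:claim}. As $l$ is normalised,
Lemma~\ref{lem:LZ}(ii) gives $\langle l,W_i\rangle=l_i$.

If $i\notin I$, then $y_{i-1}=y_i$. The vector in \eqref{eq:claim} is $W_i$, and
$l_i=\lambda_i$.

If $i=j_b$, then $y_{i-1}=y_i\exp(-tX_b)$ with $t=\lambda_i/c_b$, and the vector
is
\[
e^{t\ad X_b}Y_b=Y_b+t[X_b,Y_b]+\cdots .
\]
Here $[X_b,Y_b]\in\h_{b-1}\cap\g_{i+1}=\p_{i+1}$, and the later terms lie in
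$\p_{i+1}\cap\ker l$ by Lemma~\ref{lem:LZ}(iii). So the vector belongs to $\p_i$,
and $l$ takes on it the value $l_i+tc_b=0+\lambda_i$.
\end{proof}

\subsection{Definition of the retract}

Let $M$ and $C$ be as in Theorem~\ref{thm:layer}, and $N\supset N_0$ as in
Section~\ref{sec:orb}. Choose $\eps$ so that $|c_a|>\eps$ on $N_0$ for all $a$.
For $F\in\D_M^C$, $\nu\in N$, $x\in\R^K$ and $v\in\R^r$ put
\[
\Psi(\nu,x,v)=F\big(\nu,s_0(x)y,y\big),\qquad
y=\gamma_\nu(-v_1/c_1,\dots,-v_r/c_r).
\]
Write $s_0(x)y=\gamma_\nu(w)p$ with $p\in P$. By \eqref{eq:tri}, the map
$x\mapsto w$ is triangular, with $w_a$ in the place $k_a$. Moreover $w$ and
$\log p$ are polynomial in $(x,v)$ and smooth in $\nu$. Hence the pairs
$(s_0(x)y,y)$ form a cross-section of $G/P\times G/P$, and by \eqref{eq:cov} the
map $F\mapsto\Psi$ is continuous into $\Sch(\R^m,N,\R^{2r})$. Note that $\Psi$
vanishes for $\nu\notin N_0$.

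Let $\rho:\mathcal U\to N$ be the retraction of a tubular neighbourhood of $N$ in
$\B\times\s_I$. Choose $\kappa\in C_c^\infty(\mathcal U)$ equal to $1$ on $N_0$
and supported in the open set where all $|\tilde c_a|>\eps$. Then
\[
\Phi(\beta,x,\lambda)=\kappa\big(\beta,\sigma(\lambda)\big)\,
\Psi\big(\rho(\beta,\sigma(\lambda)),\,x,\,(\lambda_{j_1},\dots,\lambda_{j_r})\big),
\]
extended by zero, belongs to $\Sch$ and depends linearly and continuously on $F$.
We define
\[
RF=\text{the unique }f\in\Sch\text{ with }f_0=\Phi .
\]
By Lemma~\ref{lem:FT}, $R$ is linear and continuous.

\subsection{The retract property}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
Let $f=RF$. Let $(\beta,l)$ belong to $M$ or have index $<I$; in the second case
put $F=0$ at this point. We must show that $F_f=F$ at $(\beta,l)$. By
\eqref{eq:cov} we may assume that the point is normalised. Let $a$ be its depth.

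\emph{Case $a=r$.} Then $\nu=(\beta,l)\in N$, so $\rho(\nu)=\nu$. Take
$\sigma(\lambda)=l$ and any $v=(\lambda_{j_1},\dots,\lambda_{j_r})$.
Lemma~\ref{lem:kernel} with $j=0$ gives
\[
F_f(\nu,s_0(x)y,y)=f_0(x,\lambda)=\kappa(\nu)\Psi(\nu,x,v)=F(\nu,s_0(x)y,y).
\]
These pairs represent all of $G/P\times G/P$, so $F_f=F$ at $\nu$.

\emph{Case $a<r$.} Then $(\beta,l)\notin N_0$, so $F=0$ at this point. Let $j$
and $\lambda$ be as in Lemma~\ref{lem:kernel}. By \eqref{eq:dep} and
\eqref{eq:small} we have $\kappa(\beta,\sigma(\lambda))=0$, whatever the
coordinates $\lambda_i$ with $i\le j$ may be. So $f_j(\cdot,\lambda_{>j})=0$ by
Lemma~\ref{lem:FT}(b). The elements $s_j(x)$ form a cross-section of
$G/yP_{j+1}y^{-1}$, and $\lambda_{j_1},\dots,\lambda_{j_a}$ are arbitrary. Hence
\eqref{eq:kernel} shows that
\[
E(g,y):=\int_{P_{j+1}}f(gpy^{-1})\chi_l(p)\,dp
\]
vanishes for all $g\in G$ and all $y\in\exp(\R X_1)\cdots\exp(\R X_a)$. These $y$
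represent $G/H_a$, and $E(gh,yh)=E(g,y)$ for $h\in H_a$ by
Lemma~\ref{lem:LZ}(iii). Thus $E=0$ on $G\times G$, and
\[
F_f(l,g,y)=\int_{P/P_{j+1}}E(gp,y)\chi_l(p)\,d\dot p=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for the lexicographic order]
Given a point of $M_I$, choose $\eps$ smaller than all its $|c_a|$. Near this
point all $|\tilde c_a|>\eps$, so by \eqref{eq:small} no index $<I$ occurs
nearby. No shorter index occurs nearby either, since the length is the rank of
$B$, which is lower semi-continuous. So $M_I$ is open in $M$ under either
hypothesis of the theorem. If all indices in $M$ are $\le I$, it only remains to
apply Theorem~\ref{thm:layer} to $M_I$ and $C=\overline{\M}$.
\end{proof}

\section{Orbits of smaller dimension}\label{sec:dim}

Suppose now that $M$ also has indices $J>I$ with $|J|<|I|=2r$, so that $r\geq1$.
We annihilate these representations with one differential operator. The argument
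combines three classical devices: the growth count of Gelfand and Kirillov
\cite{GK}, Razmyslov's test for linear independence by Capelli polynomials (see
\cite{BK}), and Dixmier's production of central elements by iterated commutators
\cite{Di}.

Let $\A$ be the free associative complex algebra on $Z_1,\dots,Z_n$. It acts in
every representation through $d\pi_\nu$. If $\nu$ has an index of length $2d$, we
realise $\pi_\nu$ on $L^2(\R^d)$ by means of $\gamma_\nu$. By a theorem of
Kirillov \cite[Theorem 4.1.1]{CG}, $d\pi_\nu(\A)$ is then the Weyl algebra $A_d$
of all differential operators with polynomial coefficients. We recall that $A_d$
is simple and that its centre is $\mathbb C$.

\begin{lemma}\label{lem:u}
There are $u\in\A$ and a smooth invariant function $\theta\not\equiv0$ on $M_I$
such that $d\pi_\nu(u)=\theta(\nu)\,\mathrm{Id}$ for $\nu\in M_I$, and
$d\pi_\nu(u)=0$ whenever $|I(\nu)|<2r$.
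\end{lemma}

\begin{proof}
By \eqref{eq:tri}, the $d\pi_\nu(Z_i)$ are operators of order at most one whose
coefficients have degree bounded in terms of $n$ alone, and they are smooth in
$\nu\in M_I$. Hence the words of length $\le k$ span a space of dimension
$O(k^{2r-2})$ under $d\pi_\nu$, uniformly for $|I(\nu)|<2r$. Fix $\pi=\pi_{\nu_0}$
with $\nu_0\in M_I$. Since $d\pi(\A)=A_r$, under $d\pi$ these words span a space
of dimension at least $ck^{2r}$ for large $k$, with $c>0$. So there are words
$w_1,\dots,w_D$ which are linearly independent under $d\pi$, and dependent under
every $d\pi_\nu$ with $|I(\nu)|<2r$. All the latter annihilate
\[
u_0=\sum_{\tau\in S_D}\sgn(\tau)\,
w_{\tau(1)}v_1w_{\tau(2)}\cdots v_{D-1}w_{\tau(D)}\qquad(v_i\in\A).
\]
We can choose the $v_i$ so that $d\pi(u_0)\ne0$. Indeed, $u_0=\sum_iw_iv_1b_i$,
where $b_1$ is the analogous sum for $w_2,\dots,w_D$. By induction on $D$ we may
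assume that $d\pi(b_1)\ne0$. Then $\sum_id\pi(w_i)\otimes d\pi(b_i)$ is a nonzero
element of $A_r\otimes A_r^{\rm op}\cong A_{2r}$. This algebra is simple, so it
acts faithfully on $A_r$, and a suitable $v_1$ exists.

By nilpotency, the commutators $[Z_{i_1},[\dots,[Z_{i_k},u_0]\dots]]$ vanish in
all the enveloping algebras once $k$ is large. Among those which are not
annihilated by every $d\pi_\nu$, $\nu\in M_I$, let $u$ be one with $k\geq0$
maximal. For each $\nu\in M_I$ the operator $d\pi_\nu(u)$ is then central in
$A_r$, so it is a scalar $\theta(\nu)$. This scalar is smooth in $\nu$ and
depends only on the equivalence class of $\pi_\nu$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Choose a nonempty open set $\M$ with compact closure in
$\{\nu\in M_I;\ \theta(\nu)\neq0\}$. Let $R$ be given by
Theorem~\ref{thm:layer} for $M_I$ and $C=\overline\M$, and put
\[
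f=u*R(F/\theta).
\]
Here $u*$ is the right-invariant differential operator with
$\pi(u*h)=d\pi(u)\pi(h)$. Its coefficients are polynomial on $G$ and smooth in
$\beta$, so $F\mapsto f$ is continuous. Over $M_I$ the kernel of $\pi_\nu(f)$ is
$\theta\cdot F/\theta=F$. It vanishes at the points of index $<I$ by
Theorem~\ref{thm:layer}, and at the points of shorter index by
Lemma~\ref{lem:u}.
\end{proof}

\begin{thebibliography}{LMS}

\bibitem[BK]{BK} M. Bre\v sar and I. Klep, \emph{A local-global principle for
linear dependence of noncommutative polynomials}, Israel J. Math. 193 (2013),
71--82.

\bibitem[CG]{CG} L. Corwin and F. P. Greenleaf, \emph{Representations of
nilpotent Lie groups and their applications, Part I}, Cambridge University Press,
1990.

\bibitem[Di]{Di} J. Dixmier, \emph{Enveloping algebras}, Graduate Studies in
Mathematics 11, American Mathematical Society, 1996.

\bibitem[GK]{GK} I. M. Gelfand and A. A. Kirillov, \emph{Sur les corps li\'es aux
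alg\`ebres enveloppantes des alg\`ebres de Lie}, Publ. Math. IH\'ES 31 (1966),
5--19.

\bibitem[Ho]{Ho} R. Howe, \emph{On a connection between nilpotent groups and
oscillatory integrals associated to singularities}, Pacific J. Math. 73 (1977),
329--363.

\bibitem[Ki]{Kir} A. A. Kirillov, \emph{Unitary representations of nilpotent Lie
groups}, Uspekhi Mat. Nauk 17 (1962), 57--110.

\bibitem[LLM]{LLM} Y.-F. Lin, J. Ludwig and C. Molitor-Braun, \emph{A retract
theorem for nilpotent Lie groups}, arXiv:1610.01535 (2016).

\bibitem[LMS]{LMS} J. Ludwig, C. Molitor-Braun and L. Scuto, \emph{On Fourier's
inversion theorem in the context of nilpotent Lie groups}, Acta Sci. Math.
(Szeged) 73 (2007), 547--591.

\bibitem[LZ]{LZ} J. Ludwig and H. Zahir, \emph{On the nilpotent $*$-Fourier
transform}, Lett. Math. Phys. 30 (1994), 23--34.

\end{thebibliography}

\end{document}
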